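\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}

\title{Computing all the invariant distributions of McKean--Vlasov SDEs at Monte Carlo cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

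\begin{abstract}
We consider McKean--Vlasov SDEs on $\R^d$ with additive noise, a drift that is dissipative at infinity and a bounded pairwise interaction of arbitrary strength. No contraction, gradient structure, uniqueness or stability is assumed. We prove that the invariant distributions correspond to the fixed points of an analytic self-map of a simplex whose dimension does not depend on $d$. We deduce a randomized scheme that computes all of them, unstable ones included, with backward error $\ve$. Up to logarithmic factors, it uses $d\,\ve^{-2}$ evaluations of the coefficients. The exponent $2$ is optimal.
\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space, and write $[Y]$ for the law of a random variable $Y$. This paper deals with the McKean--Vlasov equation (MKV SDE)
\begin{equation}\label{mkv}
\ud X_t=\big(b_0(X_t)+K[X_t](X_t)\big)\ud t+\sqrt2\,\ud W_t,
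\qquad K\mu(x):=\int_{\R^d}K(x,y)\,\mu(\ud y).
\end{equation}
We fix $\alpha,L,M>0$ and $R\ge0$. The following two assumptions are in force throughout.

\smallskip
\noindent $(H_0)$: The map $b_0:\R^d\to\R^d$ is $L$-Lipschitz, $|b_0(0)|\le L\sqrt d$, and
\[
\big(b_0(x)-b_0(x')\,|\,x-x'\big)\le-\alpha|x-x'|^2\quad\text{whenever }|x-x'|\ge R.
\]
$(H_K)$: The kernel $K:\R^d\times\R^d\to\R^d$ is Borel and, for all $x,x',y$,
\[
|K(x,y)|\le M,\qquad |K(x,y)-K(x',y)|\le L|x-x'|.
\]
No relation between $\alpha,R,L,M$ is imposed. A constant is called \emph{structural} if it depends only on these four numbers. In particular, it does not depend on $d$.

A probability measure $\nu$ is an invariant distribution if \eqref{mkv} has a solution with $[X_t]=\nu$ for all $t\ge0$. We denote by $\cI$ the set of invariant distributions. For a finite signed measure $\mu$, let $\Pi(\mu)$ be the unique invariant law of the ordinary diffusion with drift $b_0+K\mu$. Then
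\[
\cI=\{\nu:\ \nu=\Pi(\nu)\}.
\]
Our aim is to compute this set.

\bigskip

Chassagneux and Pag\`es \cite{CP} approximate the invariant distribution of an MKV SDE by substituting for $[X_t]$ the occupation measure of one Euler trajectory with decreasing steps. Their work builds on \cite{ABRS,DJL}, and has been extended to jump and Boltzmann type dynamics in \cite{ABCK}. In \cite{DJL,CP,ABCK} the confinement must dominate the interaction, so that $\Pi$ is a contraction, and the Wasserstein rates have exponents of order $1/d$. The experiments of \cite{CP} show the scheme becoming erratic for strong interactions, a regime which is left open there.

For strong interactions, convergence of the nonlinear or self-interacting dynamics is known for convex energies \cite{Chizat,DRSW}, near a stable equilibrium \cite{Cormier,HWX}, and for gradient systems on compact manifolds \cite{BR}. Some restriction of this kind is inherent to following the dynamics, because \eqref{mkv} may have no stable invariant distribution at all (Section \ref{se:example}). In practice, unstable states are sought by deflation and Newton type methods \cite{BKP,CSV,VKCK}, and the theory of bifurcations describes $\cI$ locally \cite{Zhang}. To our knowledge, no method was known to find even one approximate solution of $\nu=\Pi(\nu)$, under $(H_0)$ and $(H_K)$, at a cost polynomial in $d$ and $1/\ve$.

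\bigskip

Our method prescribes the masses of finitely many cells. A \emph{quantizer} $Q$ of size $k$ is a Borel partition $A_1,\dots,A_k$ of $\R^d$, empty cells being allowed, together with finitely supported probability measures $m_1,\dots,m_k$. We set
\[
\pp(\nu):=(\nu(A_j))_{1\le j\le k},\qquad m_\theta:=\sum_{j=1}^k\theta_jm_j,\qquad Q\nu:=m_{\pp(\nu)}.
\]
For $\theta$ in the simplex $\Delta_k$ of probability vectors, consider the \emph{constrained equation}
\begin{equation}\label{constrained}
\nu=\Pi(m_\theta+\nu-Q\nu).
\end{equation}
Here the coarse part of the interaction is frozen, and only the fine part $\nu-Q\nu$ feeds back. We show that for a suitable quantizer, of structural size, the Picard iteration for \eqref{constrained} converges geometrically and its limit is analytic in $\theta$. The scheme therefore has three steps.
\begin{enumerate}
\item Build $Q$ from a bounded number of samples of the diffusion without interaction.
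\item Solve \eqref{constrained} by simulation for polylogarithmically many values of $\theta$.
\item Interpolate in $\theta$, and solve the resulting polynomial version of $\pp(\nu)=\theta$.
\end{enumerate}

Several ingredients have a history. The construction of $Q$ is a sampled form of the weak regularity lemma of Frieze and Kannan \cite{FK}, with the similarity features of Lov\'asz and Szegedy \cite{LS}. Weak regularity at scale $\ve$ is used in \cite{JKM} to approximate mean-field free energies of Ising models, at a cost exponential in a power of $1/\ve$. We use it at a fixed scale only. Splitting a problem into a few modes and a contracting remainder goes back to Lyapunov and Schmidt; see \cite{FT} for stationary Navier--Stokes equations, \cite{SK} for fixed point iterations and \cite{KLR} for Ising models. Turning analyticity into polynomial approximation of logarithmic degree is in the spirit of \cite{Barvinok}. Our sampler adapts the unbiased parametrix estimators of \cite{BK,HTT}; a related result for log-concave laws is in \cite{CCDR}. The main new points are the global, dimension-free contraction estimate of Proposition \ref{pr:contraction}, which needs no formula for $\Pi$, and its consequences for the whole set $\cI$.

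\bigskip

Section \ref{se:main} states the results and Section \ref{se:example} illustrates them. Section \ref{se:frozen} gives dimension-free estimates for the frozen diffusion. Section \ref{se:constrained} studies the constrained equation, and Section \ref{se:scheme} defines and analyses the scheme. The lower bounds are proved in the Appendix.

\subsection{Main results}\label{se:main}

The first theorem describes $\cI$. We write $\|\cdot\|$ for the total variation norm.

\begin{Theorem}[Finite-dimensional reduction]\label{th:reduction}
There are structural constants $k,r,C$ such that every equation \eqref{mkv} admits a quantizer of size $k$ with the following properties.
\begin{enumerate}[i)]
\item For every $\theta\in\Delta_k$, equation \eqref{constrained} has a unique solution $\nu_\theta$ among probability measures. The map $z\mapsto\nu_{\theta+z}$ extends holomorphically to $\{z\in\mathbb C^k:|z|_1<r\}$, with values in the complex measures of norm at most $2$.
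\item Let $G(\theta):=\pp(\nu_\theta)\in\Delta_k$. Then $\theta\mapsto\nu_\theta$ is a bi-Lipschitz bijection from $\{\theta:G(\theta)=\theta\}$ onto $\cI$.
\item For every probability measure $\nu$, with $\theta=\pp(\nu)$,
\[
|\theta-G(\theta)|_1\le\|\nu-\nu_\theta\|\le C\|\nu-\Pi(\nu)\|.
\]
\end{enumerate}
\end{Theorem}

We call $\nu\in\cI$ \emph{non-degenerate} if $1$ is not an eigenvalue of the derivative $D\Pi(\nu)$. This does not require stability.

\begin{Corollary}[Structure of $\cI$ and error bound]\label{co:structure}
In total variation, $\cI$ is non-empty and compact, has finitely many connected components, and has box dimension at most $k-1$. There are $C'>0$ and $\kappa\in(0,1]$, depending on the equation, such that every probability measure $\nu$ satisfies
\[
\dist(\nu,\cI)\le C'\|\nu-\Pi(\nu)\|^{\kappa}.
\]
If all the invariant distributions are non-degenerate, then $\cI$ is finite and one can take $\kappa=1$.
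\end{Corollary}

We now turn to computation. The algorithm knows $d,\alpha,R,L,M$ and has access to $b_0$ and $K$ through pointwise evaluations. Arithmetic operations on real numbers, comparisons, elementary functions, and uniform or Gaussian draws have unit cost.

\begin{Theorem}[Computation of all the invariant distributions]\label{th:algo}
Let $\delta\in(0,1)$. There are constants $k,q,C$, depending only on $(\alpha,R,L,M,\delta)$, and a randomized algorithm with the following properties. For $d\ge1$ and $\ve\in(0,\frac12)$, it uses at most
\[
C\,d\,\ve^{-2}\log^q(d/\ve)
\]
evaluations of $b_0$ and $K$, and at most $d$ times as many other operations. It returns
\begin{itemize}
\item signed measures $\hat\nu_u$, $u\in[0,1]^{k-1}$, with a common finite support and weights that are polynomial in $u$;
\item a set $\hat U\subset[0,1]^{k-1}$ defined by one polynomial inequality, and a point $u^\circ$.
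\end{itemize}
On an event $\Omega_0$ of probability at least $1-\delta$, we have $u^\circ\in\hat U$ and there are probability measures $\nu_u$, $u\in[0,1]^{k-1}$, such that:
\begin{enumerate}[i)]
\item every invariant distribution of \eqref{mkv} is equal to $\nu_u$ for some $u\in\hat U$;
\item for every $u\in\hat U$, we have $\|\nu_u-\Pi(\nu_u)\|\le\ve$, and $\nu_u$ is exactly invariant for an equation \eqref{mkv} in which $b_0$ is changed by at most $\ve$ in supremum norm;
\item for every bounded Borel function $f$ with values in a Euclidean space,
\[
\E\Big[\mathbf 1_{\Omega_0}\sup_{u}|\hat\nu_uf-\nu_uf|\Big]\le\ve\|f\|_\infty.
\]
\end{enumerate}
In particular, on $\Omega_0$, the Hausdorff distance in total variation between $\{\nu_u:u\in\hat U\}$ and $\cI$ is at most $C'\ve^\kappa$, with $C',\kappa$ as in Corollary \ref{co:structure}.
\end{Theorem}

The last theorem shows that the exponent of $\ve$ is optimal and that the dependence on $M$ cannot be polynomial.

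\begin{Theorem}[Lower bounds]\label{th:lower}
Consider randomized algorithms that succeed with probability at least $\frac34$ on every equation of the given class having a unique invariant distribution $\nu$.
\begin{enumerate}[i)]
\item Let $d=1$, $(\alpha,R,L,M)=(1,0,1,1)$ and $\ve\le\frac1{80}$. Estimating $\nu(\R_+)$ within $\ve$ requires at least $c\,\ve^{-2}$ evaluations, where $c>0$ is absolute.
\item Let $(\alpha,R,L)=(1,0,384)$, $M\ge128$ and $d=\lfloor(M/128)^2\rfloor$. Estimating $\nu(\{|x|\ge2\sqrt d\})$ within $\frac14$ requires at least $\frac12e^{4d/9}$ evaluations.
\end{enumerate}
\end{Theorem}

\paragraph{Comments:}
The strength of the interaction affects only $C$ and the power of the logarithm. For every $\eta>0$, the number of evaluations is $O(d^{1+\eta}\ve^{-2-\eta})$. Phase transitions, unstable states and continua of solutions thus have the same complexity exponent as the computation of one expectation. However, our constants $k,q,C$ are very large, and their dependence on $M$ is far worse than the lower bound of Theorem \ref{th:lower} ii). Theorem \ref{th:algo} is a statement on complexity, and we make no claim about practical performance.

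Statement ii) of Theorem \ref{th:algo} bounds a backward error, uniformly over the class. The distance to $\cI$ is controlled with constants that depend on the equation. This is to be expected, since at a saddle-node bifurcation an arbitrarily small change of the drift creates or destroys invariant distributions.

Our class does not contain that of \cite{CP}, where the noise may be degenerate or law-dependent and the dependence on the law is only Lipschitz. Without contraction, some structure in the measure variable is needed. For the drift $-x+F(\int y\,\mu(\ud y))$, the invariant distributions correspond to the fixed points of $F$. For general Lipschitz maps $F$, deterministic algorithms need a power of $1/\ve$ evaluations whose exponent grows with $d$ \cite{HPV}.

\subsection{An illustration}\label{se:example}

Let $d=2$, $b_0(x)=-x$ and $K(x,y)=M\,O\,y/\sqrt{1+|y|^2}$, where $O$ is a rotation. By symmetry, the mean of $y/\sqrt{1+|y|^2}$ under $\cN(m,I_2)$ is $h(|m|)\,m$, with $h$ continuous, $h(0)>0$ and $h(s)\le1/s$. Every invariant distribution has the form $\cN(m,I_2)$. This family is preserved by \eqref{mkv}, and
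\[
\dot m=-m+M\,h(|m|)\,O\,m.
\]
If $O=I_2$ and $Mh(0)>1$, then $\cI$ contains a circle. If $O$ has angle $\pi/4$, then $\cN(0,I_2)$ is the only invariant distribution. When $Mh(0)>\sqrt2$ it is unstable, and every solution started from $\cN(m,I_2)$ with $m\ne0$ approaches a periodic orbit. Theorem \ref{th:algo} covers both cases, as well as their perturbations by any kernel satisfying $(H_K)$, for which no formula is available.

\subsection{Notations}

$\bullet$ $(x\,|\,y)$ and $|x|$ are the Euclidean inner product and norm, $|\theta|_1=\sum_j|\theta_j|$, and $\|f\|_\infty=\sup_x|f(x)|$.

\noindent$\bullet$ $\cM$ is the Banach space of finite signed measures on $\R^d$, with $\|\mu\|=\sup_{\|f\|_\infty\le1}|\mu f|$, and $\cM_{\mathbb C}$ is the space of complex measures. Note that $\|K\mu\|_\infty\le M\|\mu\|$ and $\|Q\mu\|\le\|\mu\|$.

\noindent$\bullet$ Unless otherwise stated, $C$ and $c$ are positive structural constants that may change from line to line.

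\section{The frozen diffusion}\label{se:frozen}

Let $\cB$ be the set of $6L$-Lipschitz vector fields $B$ with $\|B\|_\infty\le6M$. It contains $K\mu$ whenever $\|\mu\|\le6$. For $B\in\cB$, let $(P^B_t)$ be the semigroup of
\[
\ud X^B_t=(b_0+B)(X^B_t)\ud t+\sqrt2\,\ud W_t.
\]
Set $R_1=\max(R,24M/\alpha)$. For $B,B'\in\cB$ and $|x-x'|\ge R_1$,
\begin{equation}\label{dissip}
\big((b_0+B)(x)-(b_0+B')(x')\,|\,x-x'\big)\le-\tfrac\alpha2|x-x'|^2.
\end{equation}

\subsection{Ergodic estimates}

We use Eberle's theorem \cite{Eberle} in the following form. If the drift is Lipschitz and satisfies \eqref{dissip} with $B=B'$, then the diffusion has a unique invariant law $\pi_B$, and
\[
\mathcal W_1(\delta_xP^B_t,\delta_{x'}P^B_t)\le Ce^{-ct}|x-x'|,
\]
where $C,c$ depend only on the Lipschitz constant, $\alpha$ and $R_1$. With this notation, $\Pi(\mu)=\pi_{K\mu}$, and $\pi_0$ is the invariant law without interaction. By interior parabolic regularity, $(t,x)\mapsto P_t^Bf(x)$ is a classical solution of the Kolmogorov equation on $t>0$ for every bounded Borel $f$.

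\begin{Lemma}\label{le:ergodic}
Let $B\in\cB$ and let $f$ be bounded and Borel.
\begin{enumerate}[(a)]
\item $\|\nabla P^B_tf\|_\infty\le C(1\wedge t)^{-1/2}e^{-ct}\|f\|_\infty$ for $t>0$.
\item If $X_0^B=0$, then $\sup_t\E\exp(c|X^B_t|^2)\le e^{Cd}$, and $\|[X^B_t]-\pi_B\|\le C\sqrt d\,e^{-ct}$ for $t\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The Bismut--Elworthy--Li formula \cite{EL}, applied after mollifying the drift, gives $\|\nabla P_t^Bf\|_\infty\le e^{7Lt}(2t)^{-1/2}\|f\|_\infty$. For $t\ge1$, apply Eberle's estimate to the Lipschitz function $P_1^Bf$.

(b) By \eqref{dissip} and $(H_0)$, we have $(x\,|\,b_0(x)+B(x))\le Cd-\frac\alpha4|x|^2$. With $a=\alpha/16$, the generator applied to $e^{a|x|^2}$ is therefore at most
\[
a\big(Cd-\tfrac\alpha4|x|^2\big)e^{a|x|^2}\le e^{C'd}-e^{a|x|^2},
\]
with $C'$ structural. This proves the moment bound, and hence $\int|x|\,\ud\pi_B\le C\sqrt d$. The last estimate follows from (a), since $P^B_tf(0)-\pi_Bf=\int(P_t^Bf(0)-P_t^Bf(x))\pi_B(\ud x)$.
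\end{proof}

In particular, $P_t^Bf\to\pi_Bf$ pointwise as $t\to\infty$. The next lemma compares the laws $\pi_B$ by a coupling with change of measure, as in \cite{ATW}.

\begin{Lemma}\label{le:domination}
For $B,B'\in\cB$ and $f$ bounded and Borel, $(\pi_{B'}f)^2\le C\,\pi_B(f^2)$. Equivalently, $\pi_{B'}$ has a density with respect to $\pi_B$ whose norm in $L^2(\pi_B)$ is at most $C$.
\end{Lemma}

\begin{proof}
Let $X=X^B$ and $X'=X^{B'}$ start from $0$ and be driven by the same $W$. Then $X'-X$ is of class $C^1$, and \eqref{dissip} gives $|X'_s-X_s|\le R_1$ for all $s$. Fix $t$ and set
\[
\tilde X_s=X_s+(s-t)^+(X'_s-X_s),\qquad s\le t+1.
\]
With $\beta=b_0+B$ and $\beta'=b_0+B'$, we have $\ud\tilde X_s=(\beta(\tilde X_s)+v_s)\ud s+\sqrt2\,\ud W_s$. Here $v_s=0$ for $s<t$, while for $s\in[t,t+1]$,
\[
v_s=\beta(X_s)-\beta(\tilde X_s)+X'_s-X_s+(s-t)\big(\beta'(X'_s)-\beta(X_s)\big).
\]
Thus $|v_s|\le C$. The Girsanov density $\mathcal E$ that removes $v$ satisfies $\E\,\mathcal E^{-1}\le C$. Since $\tilde X_{t+1}=X'_{t+1}$, the Cauchy--Schwarz inequality yields
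\[
\big(P^{B'}_{t+1}f(0)\big)^2\le\E[\mathcal E^{-1}]\;\E\big[\mathcal Ef^2(\tilde X_{t+1})\big]\le C\,P^B_{t+1}(f^2)(0).
\]
Let $t\to\infty$.
\end{proof}

\subsection{Dependence on the drift}

Set $D_Bf:=\int_0^\infty\nabla P^B_tf\,\ud t$. By Lemma \ref{le:ergodic}, $\|D_Bf\|_\infty\le C\|f\|_\infty$.

\begin{Lemma}\label{le:response}
Let $B,B'\in\cB$ and let $f$ be bounded and Borel.
\begin{enumerate}[(a)]
\item We have $\pi_{B'}f-\pi_Bf=\int(B'-B\,|\,D_Bf)\,\ud\pi_{B'}$. Consequently,
\begin{equation}\label{lip}
\|\pi_{B'}-\pi_B\|\le C\int|B'-B|\,\ud\pi_{B'}.
\end{equation}
\item For $T\ge1$, $\ \|D_Bf\|_{L^2(\pi_B)}\le\sqrt T\,\|f\|_{L^2(\pi_B)}+Ce^{-cT}\|f\|_\infty$.
\item There is a structural $r_0\in(0,1]$ such that, if $\|\mu\|\le3$, then $\rho\mapsto\Pi(\mu+\rho)$ extends to a holomorphic map from $\{\rho\in\cM_{\mathbb C}:\|\rho\|<r_0\}$ to $\cM_{\mathbb C}$, bounded by $2$.
\end{enumerate}
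\end{Lemma}

\begin{proof}
(a) Apply It\^o's formula to $P^B_{t-s}f(X^{B'}_s)$, $0\le s\le t-\tau$, with $X^{B'}$ stationary. This gives
\[
\pi_{B'}(P^B_\tau f)-\pi_{B'}(P^B_tf)=\int_\tau^t\!\!\int(B'-B\,|\,\nabla P_s^Bf)\,\ud\pi_{B'}\,\ud s.
\]
As $\tau\to0$, we have $P^B_\tau f\to f$ in $L^2(\pi_B)$, hence in $L^1(\pi_{B'})$ by Lemma \ref{le:domination}. It remains to let $t\to\infty$.

(b) For stationary $X^B$, the process $P^B_{T-s}f(X^B_s)$ is a martingale. Its variance gives
\[
2\int_0^T\|\nabla P_t^Bf\|^2_{L^2(\pi_B)}\ud t\le\pi_B(f^2).
\]
Use the Cauchy--Schwarz inequality on $[0,T]$ and Lemma \ref{le:ergodic}(a) on $[T,\infty)$.

(c) Let $B=K\mu$ and $\mathcal T_\rho f:=(K\rho\,|\,D_Bf)$, extended bilinearly to complex $\rho$ and $f$. Then $\|\mathcal T_\rho f\|_\infty\le C\|\rho\|\|f\|_\infty$. The set function $A\mapsto\nabla P_t^B\mathbf 1_A(x)$ is a setwise limit of vector measures, so it is countably additive by Nikodym's theorem. Hence $\mathcal T_\rho$ preserves bounded pointwise convergence, and $f\mapsto\pi_B(\mathcal T_\rho^nf)$ is a complex measure. This measure is a homogeneous polynomial of degree $n$ in $\rho$, of norm at most $2^{-n}$ when $\|\rho\|<r_0:=1\wedge(2C)^{-1}$. The sum over $n\ge0$ is holomorphic and bounded by $2$. For real $\rho$, iterating (a) shows that this sum is $\Pi(\mu+\rho)$.
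\end{proof}

\section{The constrained equation}\label{se:constrained}

Let $\sH=L^2(\pi_0;\R^d)$, with inner product $\langle\cdot,\cdot\rangle$, and let $K_y:=K(\cdot,y)$, so that $\|K_y\|_{\sH}\le M$. For a quantizer $Q$, set
\[
K^Q(x,y):=K(x,y)-Km_j(x)\qquad\text{for }y\in A_j.
\]
Then $|K^Q|\le2M$ and $K(\nu-Q\nu)=K^Q\nu$. The \emph{defect} of $Q$ is
\[
\eta(Q):=\sup_{\|\psi\|_{\sH}\le1}\int\big|\langle\psi,K^Q(\cdot,y)\rangle\big|\,\pi_0(\ud y).
\]

\subsection{Some key properties}

\subsubsection{Random quantization of the kernel}

Fix $n\ge1$ and set $k=(2\lceil\sqrt n\,\rceil+1)^n$. Given points $x_1,\dots,x_n$, $y_1,\dots,y_n$ and $z_1,\dots,z_{kn}$, define
\begin{equation}\label{features}
\phi_i(y):=\frac1n\sum_{l=1}^n\big(K(x_l,y)\,|\,K(x_l,y_i)\big)\in[-M^2,M^2],\qquad1\le i\le n.
\end{equation}
Let $A_1,\dots,A_k$ be the level sets of $y\mapsto(\lfloor\sqrt n\,\phi_i(y)/M^2\rfloor)_{i\le n}$. Let $m_j$ be the empirical measure of those points $z_l$ that lie in $A_j$, and $m_j=\delta_0$ if there are none. Finding the cell of a point takes at most $2n^2$ evaluations of $K$.

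\begin{Lemma}\label{le:quantizer}
If the $(k+2)n$ points are independent with law $\pi_0$, then $\E\,\eta(Q)\le4Mn^{-1/8}$.
\end{Lemma}

\begin{proof}
Let $p_j=\pi_0(A_j)$, and ignore the cells with $p_j=0$. Let $\bar K_j\in\sH$ be the $\pi_0$-average of $K_y$ over $A_j$, and set $\Xi(y)=K_y-\bar K_j$ for $y\in A_j$. Define the nonnegative operators
\[
V=\int\Xi(y)\otimes\Xi(y)\,\pi_0(\ud y),\quad
\Sigma=\int K_y\otimes K_y\,\pi_0(\ud y),\quad
\hat\Sigma=\frac1n\sum_{i=1}^nK_{y_i}\otimes K_{y_i}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{defectsplit}
\eta(Q)\le\|V\|_{op}^{1/2}+\sum_jp_j\|Km_j-\bar K_j\|_{\sH}.
\end{equation}

\noindent{\sc Step 1.} We have $0\le V\le\Sigma$ and $\|V\|_{HS}\le\Tr\,V\le M^2$. Therefore
\[
\|V\|_{op}^2\le\Tr\,V^2\le\Tr(V\Sigma)\le\Tr(V\hat\Sigma)+M^2\|\Sigma-\hat\Sigma\|_{HS}.
\]
Since $\hat\Sigma$ is an empirical mean in a Hilbert space, $\E\|\Sigma-\hat\Sigma\|_{HS}\le M^2/\sqrt n$.

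Let $\Gamma_i(y)=\langle K_y,K_{y_i}\rangle$. The function $y\mapsto\langle\Xi(y),K_{y_i}\rangle$ is $\Gamma_i$ minus its best approximation in $L^2(\pi_0)$ by a function constant on cells. By construction, $\phi_i$ is within $M^2/\sqrt n$ of such a function. Moreover, $\E|\phi_i(y)-\Gamma_i(y)|^2\le M^4/n$ for every $y$. Hence
\[
\E\,\Tr(V\hat\Sigma)=\frac1n\sum_i\E\int\langle\Xi(y),K_{y_i}\rangle^2\pi_0(\ud y)\le\frac{4M^4}n.
\]
We obtain $\E\|V\|_{op}^2\le5M^4/\sqrt n$, and so $\E\|V\|_{op}^{1/2}\le2Mn^{-1/8}$.

\smallskip
\noindent{\sc Step 2.} Condition on the partition, and let $N_j$ be the number of points $z_l$ in $A_j$. Given $N_j$, the mean of $\|Km_j-\bar K_j\|_{\sH}$ is at most $2M(1+N_j)^{-1/2}$. As $N_j$ is binomial, $\E(1+N_j)^{-1}\le(knp_j)^{-1}$. The sum in \eqref{defectsplit} therefore has mean at most $2M\sum_j\sqrt{p_j/(kn)}\le2M/\sqrt n$.
\end{proof}

\subsubsection{Contraction}

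For $\theta\in\R^k$ with $|\theta|_1\le2$ and $\nu\in\cM$ with $\|\nu\|\le2$, set
\[
S_\theta(\nu):=\Pi(m_\theta+\nu-Q\nu).
\]
The argument of $\Pi$ has norm at most $6$, \emph{whatever the quantizer}. This is why we use a partition rather than a spectral projection: the constants of Section \ref{se:frozen} do not deteriorate when $Q$ is refined. By \eqref{lip},
\begin{equation}\label{Slip}
\|S_\theta(\nu)-S_{\theta'}(\nu')\|\le C\big(|\theta-\theta'|_1+\|\nu-\nu'\|\big).
\end{equation}

\begin{Proposition}\label{pr:contraction}
There is a structural $\eta_0>0$ such that, if $\eta(Q)\le\eta_0$, then for all $\theta,\nu,\nu'$ as above,
\[
\|S_\theta\circ S_\theta(\nu)-S_\theta\circ S_\theta(\nu')\|\le\tfrac14\|\nu-\nu'\|.
\]
\end{Proposition}

\begin{proof}
Write $S_\theta(\nu)=\pi_B$ and $S_\theta(\nu')=\pi_{B'}$, with $\|B-B'\|_\infty\le2M\|\nu-\nu'\|$. The second iterates are $\pi_{B_1}$ and $\pi_{B_1'}$, where
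\[
B_1-B_1'=K^Q(\pi_B-\pi_{B'}).
\]
Let $e(x)$ be the unit vector in the direction of $(B_1-B_1')(x)$, and $e(x)=0$ where this difference vanishes. Define
\[
g(y):=\int\big(e(x)\,|\,K^Q(x,y)\big)\,\pi_{B_1}(\ud x).
\]
We use successively \eqref{lip}, Fubini's theorem, Lemma \ref{le:response}(a) and Lemma \ref{le:domination}:
\begin{align}
\|\pi_{B_1}-\pi_{B_1'}\|&\le C\int|B_1-B_1'|\,\ud\pi_{B_1}=C(\pi_B-\pi_{B'})g\nonumber\\
&\le C\|B-B'\|_\infty\int|D_Bg|\,\ud\pi_{B'}\le C\|\nu-\nu'\|\,\|D_Bg\|_{L^2(\pi_B)}.\label{twostep}
\end{align}
Now $|g|\le2M$, and $g(y)=\langle\psi,K^Q(\cdot,y)\rangle$ with $\psi=e\,\ud\pi_{B_1}/\ud\pi_0$. Lemma \ref{le:domination} gives $\|\psi\|_{\sH}\le C$, so $\pi_0|g|\le C\eta(Q)$. By the same lemma,
\[
\pi_B(g^2)\le C\,\pi_0(g^4)^{1/2}\le C\eta(Q)^{1/2}.
\]
Lemma \ref{le:response}(b) then yields, for every $T\ge1$,
\[
\|D_Bg\|_{L^2(\pi_B)}\le C\big(\sqrt T\,\eta(Q)^{1/4}+e^{-cT}\big).
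\]
Insert this into \eqref{twostep}, choose $T$ large, and then choose $\eta_0$ small.
\end{proof}

We call $Q$ \emph{admissible} if $\eta(Q)\le\eta_0$. In that case $S_\theta$ has a unique fixed point $\nu_\theta$ in the ball $\{\|\nu\|\le2\}$, and $\nu_\theta$ is a probability measure. From $\|\nu-\nu_\theta\|\le\|\nu-S_\theta\circ S_\theta(\nu)\|+\frac14\|\nu-\nu_\theta\|$ and \eqref{Slip}, we get
\begin{equation}\label{aposteriori}
\|\nu-\nu_\theta\|\le C\|\nu-S_\theta(\nu)\|,\qquad\|\nu_\theta-\nu_{\theta'}\|\le C|\theta-\theta'|_1.
\end{equation}

\subsubsection{Analyticity}

\begin{Proposition}\label{pr:analytic}
There is a structural $r\in(0,1)$ such that, if $Q$ is admissible and $\theta\in\Delta_k$, then $z\mapsto\nu_{\theta+z}$ extends holomorphically to $\{z\in\mathbb C^k:|z|_1<r\}$, with norm at most $2$.
\end{Proposition}

\begin{proof}
The measure $\mu=m_\theta+\nu_\theta-Q\nu_\theta$ has norm at most $3$. By Lemma \ref{le:response}(c), the map
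\[
\Phi(z,\rho):=\Pi(\mu+m_z+\rho-Q\rho)-\nu_\theta
\]
is holomorphic and bounded by $3$ on $\{|z|_1+2\|\rho\|<r_0\}$. It vanishes at $(0,0)$.

The operator $J=\partial_\rho\Phi(0,0)$ is the complexification of $DS_\theta(\nu_\theta)$. Thus $\|J\|\le C$. Separating real and imaginary parts in Proposition \ref{pr:contraction} gives $\|J^2\|\le\frac12$. Hence $(I-J)^{-1}=(I+J)(I-J^2)^{-1}$ has norm at most $C$.

By Cauchy's estimates, on a ball of structural radius,
\[
\|\Phi(z,0)\|\le C|z|_1,\qquad\|\partial_\rho\Phi(z,\rho)-J\|\le C(|z|_1+\|\rho\|).
\]
So there are structural constants $0<r<r_1\le\frac12$ such that, for $|z|_1<r$, the map
\[
\rho\mapsto(I-J)^{-1}\big(\Phi(z,\rho)-J\rho\big)
\]
is a $\frac12$-contraction of $\{\|\rho\|\le r_1\}$. Its fixed point $\rho(z)$ is the uniform limit of the iterates started at $0$, so it is holomorphic in $z$, and it is real for real $z$. It satisfies $\rho(z)=\Phi(z,\rho(z))$. For real $z$, this means that $\nu_\theta+\rho(z)$ is a fixed point of $S_{\theta+z}$, hence equal to $\nu_{\theta+z}$.
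\end{proof}

\subsection{Description of the invariant distributions}

\subsubsection{Proof of Theorem \ref{th:reduction}}

By Lemma \ref{le:quantizer}, there is an admissible quantizer of structural size. We show that \emph{every} admissible quantizer satisfies i)--iii), with structural $r$ and $C$.

Statement i) follows from Propositions \ref{pr:contraction} and \ref{pr:analytic}. If $\nu$ is a probability measure and $\theta=\pp(\nu)$, then $S_\theta(\nu)=\Pi(\nu)$. So \eqref{aposteriori} gives the second inequality of iii). The first holds because $\theta-G(\theta)=\pp(\nu-\nu_\theta)$.

In particular, every $\nu\in\cI$ equals $\nu_\theta$ with $\theta=\pp(\nu)=G(\theta)$. Conversely, \eqref{constrained} can be written
\begin{equation}\label{backward}
\nu_\theta=\Pi\big(\nu_\theta+m_{\theta-G(\theta)}\big),
\end{equation}
so $\nu_\theta\in\cI$ when $G(\theta)=\theta$. This bijection is Lipschitz by \eqref{aposteriori}, and its inverse $\pp$ is $1$-Lipschitz. This proves ii).\qed

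\subsubsection{Proof of Corollary \ref{co:structure}}

The map $G$ is real analytic on an open neighbourhood of $\Delta_k$ in $\R^k$, and takes its values in $\Delta_k$. Its set of fixed points $F$ is therefore a compact analytic set contained in $\Delta_k$. It is non-empty by Brouwer's theorem.

A compact analytic set has finitely many connected components. Moreover, the \L ojasiewicz inequality provides $C'>0$ and $\kappa\in(0,1]$ such that
\begin{equation}\label{loja}
\dist(\theta,F)\le C'|\theta-G(\theta)|_1^\kappa,\qquad\theta\in\Delta_k.
\end{equation}
See \cite[\S2 and \S6]{BM} for both facts. Theorem \ref{th:reduction} ii) transfers the properties of $F$ to $\cI$. For a probability measure $\nu$ and $\theta=\pp(\nu)$, we have $\dist(\nu,\cI)\le\|\nu-\nu_\theta\|+C\dist(\theta,F)$. The error bound now follows from iii) and \eqref{loja}.

Finally, let $\theta\in F$ and suppose that $DG(\theta)z=z$. Let $\rho$ be the derivative of $\nu_\theta$ in the direction $z$, so that $\pp(\rho)=z$. Differentiating \eqref{backward} gives $\rho=D\Pi(\nu_\theta)\rho$. If $\nu_\theta$ is non-degenerate, then $\rho=0$ and $z=0$. So, when all the invariant distributions are non-degenerate, $I-DG$ is invertible on $F$. By compactness, $F$ is then finite and \eqref{loja} holds with $\kappa=1$.\qed

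\section{Numerical scheme}\label{se:scheme}

To reach the exponent $2$, we must simulate $\Pi(\mu)$ at a cost that is only polylogarithmic in the accuracy and in the number of atoms of $\mu$. The following lemma achieves this with weights. Its proof is deferred to Section \ref{se:sampler}.

\begin{Lemma}[Weighted sampler]\label{le:sampler}
There is a structural $\ell_0$ with the following property. Let $\ell\ge\max(\ell_0,\log d)$ be an integer, and let $\mu=\sum_ia_i\delta_{y_i}$ be a finite sum with $\sum_i|a_i|\le6$. Using at most $4d\ell^{24}$ evaluations of $b_0$ and $K$, one can simulate $(Y,Z)\in\R^d\times\R$ such that
\[
\sup_{\|f\|_\infty\le1}\big|\E[Zf(Y)]-\Pi(\mu)f\big|\le e^{-\ell},\qquad\E(Z-1)^2\le\frac C\ell\le\frac14.
\]
In particular, $\|[Y]-\Pi(\mu)\|\le C\ell^{-1/2}$.
\end{Lemma}

We now define the scheme. Fix $n$ such that $4Mn^{-1/8}\le\eta_0\delta/4$, and let $k=(2\lceil\sqrt n\,\rceil+1)^n$. Set
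\[
\ell=\lceil C_1\log(2d/\ve)\rceil,\qquad N=\lceil\ve^{-2}\ell^{4k}\rceil,\qquad\ve_1=\ve/C_2.
\]
The large constants $C_1,C_2$ depend only on $(\alpha,R,L,M,\delta)$ and are chosen in Section \ref{se:proofalgo}. We parametrize $\Delta_k$ by the cube $[0,1]^{k-1}$ through the surjection
\[
\vartheta_j(u)=u_j\prod_{i<j}(1-u_i)\quad(j<k),\qquad\vartheta_k(u)=\prod_{i<k}(1-u_i).
\]
Let $\mathcal U$ be the tensor grid with $\ell+1$ Chebyshev points in each coordinate, and let $(\chi_a)_{a\in\mathcal U}$ be its Lagrange basis.

\smallskip
\noindent{\bf 1. Quantization.} Draw $(k+2)n$ independent copies of $Y$ from Lemma \ref{le:sampler} with $\mu=0$, and build $Q$ from these points as in \eqref{features}.

\smallskip
\noindent{\bf 2. Simulation.} For each $a\in\mathcal U$, put $\theta=\vartheta(a)$ and $\hat\nu^0=0$. For $j=0,\dots,2\ell$, draw $N$ independent pairs $(Y_i,Z_i)$ from Lemma \ref{le:sampler} with $\mu=m_\theta+\hat\nu^j-Q\hat\nu^j$, and set
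\begin{equation}\label{iteration}
\hat\nu^{j+1}=\frac1N\sum_{i=1}^NZ_i\delta_{Y_i}\quad\text{if }\frac1N\sum_{i=1}^N|Z_i|\le2,\qquad\hat\nu^{j+1}=0\quad\text{otherwise}.
\end{equation}
Keep the last iterate $\hat\nu_a:=\hat\nu^{2\ell+1}$.

\smallskip
\noindent{\bf 3. Interpolation.} Set
\[
\hat\nu_u=\sum_{a\in\mathcal U}\chi_a(u)\hat\nu_a,\qquad
\hat U_s=\big\{u\in[0,1]^{k-1}:|\pp(\hat\nu_u)-\vartheta(u)|^2\le s^2\ve_1^2\big\}.
\]
Return $(\hat\nu_u)$, the set $\hat U=\hat U_4$, and a point $u^\circ$ found by bisection as explained in Section \ref{se:proofalgo}.

\subsection{Error of the simulation step}

The measures $\hat\nu^j$ are atomic, so they are far from $\nu_\theta$ in total variation. The form of \eqref{lip} allows us to work with pointwise errors on the drift instead.

\begin{Proposition}\label{pr:node}
Let $Q$ be a fixed admissible quantizer and let $\theta\in\Delta_k$. For every bounded Borel $f$ with values in a Euclidean space,
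\[
\E\big|\hat\nu^{2\ell+1}f-\nu_\theta f\big|\le C\big(N^{-1/2}+e^{-\ell}\big)\|f\|_\infty.
\]
\end{Proposition}

\begin{proof}
Write $S=S_\theta$ and $\mathfrak e=N^{-1/2}+e^{-\ell}$. Let $\mathcal G_j$ be generated by the first $j$ iterations. For $j\ge1$, the probability measure $\nu^j:=S(\hat\nu^{j-1})$ is $\mathcal G_{j-1}$-measurable.

Given $\mathcal G_{j-1}$, the average $\frac1N\sum_iZ_if(Y_i)$ estimates $\nu^jf$ with bias at most $e^{-\ell}\|f\|_\infty$ and total variance at most $C\|f\|_\infty^2/N$. Since $\E|Z|\le\frac32$, the second case in \eqref{iteration} has probability at most $C/N$ by Chebyshev's inequality. Hence
\begin{equation}\label{onestep}
\E\big[|\hat\nu^jf-\nu^jf|\ \big|\ \mathcal G_{j-1}\big]\le C\mathfrak e\|f\|_\infty.
\end{equation}
By \eqref{lip},
\[
\|\nu^{j+1}-S(\nu^j)\|=\|S(\hat\nu^j)-S(\nu^j)\|\le C\int\big|K^Q(\hat\nu^j-\nu^j)(x)\big|\;S(\nu^j)(\ud x).
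\]
The measure $S(\nu^j)$ is $\mathcal G_{j-1}$-measurable. We may thus apply \eqref{onestep} to $f=K^Q(x,\cdot)$ under the integral, which gives $\E\|\nu^{j+1}-S(\nu^j)\|\le C\mathfrak e$. By \eqref{Slip} and Proposition \ref{pr:contraction},
\[
\|\nu^{j+2}-\nu_\theta\|\le\|\nu^{j+2}-S(\nu^{j+1})\|+C\|\nu^{j+1}-S(\nu^j)\|+\tfrac14\|\nu^j-\nu_\theta\|.
\]
It follows that $\E\|\nu^{2\ell+1}-\nu_\theta\|\le2\cdot4^{-\ell}+C\mathfrak e$. One more use of \eqref{onestep} ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:algo}}\label{se:proofalgo}

In this proof, constants may also depend on $\delta$, and hence on $n$ and $k$.

\smallskip
\noindent{\sc Step 1} ({\em The quantizer}). By Lemma \ref{le:sampler}, the points that define $Q$ can be coupled with independent points of law $\pi_0$ so that they all coincide, except with probability $C\ell^{-1/2}$. For $C_1$ large, this is at most $\delta/4$. By Lemma \ref{le:quantizer} and Markov's inequality, the event $\Omega_1=\{Q\text{ is admissible}\}$ has probability at least $1-\delta/2$. On $\Omega_1$, set $\nu_u:=\nu_{\vartheta(u)}$.

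\smallskip
\noindent{\sc Step 2} ({\em Interpolation}). We recall two facts on interpolation at $\ell+1$ Chebyshev points \cite[Theorems 8.2 and 15.2]{Trefethen}. The Lebesgue constant is at most $1+\frac2\pi\log(\ell+1)\le\ell+1$. For a function that is holomorphic and bounded by $2$ in the Bernstein ellipse of parameter $s_0>1$, the uniform error is at most $8s_0^{-\ell}/(s_0-1)$.

In each variable $u_i$, the map $\vartheta$ is affine, with a slope of $|\cdot|_1$-norm at most $2$. By Proposition \ref{pr:analytic}, for real values of the other variables, $u_i\mapsto\nu_u$ extends holomorphically to each disc of radius $r/2$ centred on $[0,1]$. These extensions agree on overlaps by the identity theorem. The discs cover a Bernstein ellipse of $[0,1]$ with a structural parameter $s_0\in(1,e]$.

Let $I_i$ be interpolation in the variable $u_i$. We have
\[
\mathrm{Id}-I_1\cdots I_{k-1}=\sum_iI_1\cdots I_{i-1}(\mathrm{Id}-I_i).
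\]
Applying this to $u\mapsto\nu_uf$, for scalar $f$ with $\|f\|_\infty\le1$, gives
\[
\sup_u\Big\|\nu_u-\sum_a\chi_a(u)\nu_a\Big\|\le C\ell^ks_0^{-\ell}.
\]
There are $(\ell+1)^{k-1}$ nodes, and $|\chi_a|\le(\ell+1)^{k-1}$. Proposition \ref{pr:node} thus yields, for vector valued $f$,
\begin{equation}\label{uniform}
\E\Big[\mathbf 1_{\Omega_1}\sup_u|\hat\nu_uf-\nu_uf|\Big]\le C\big(\ve\ell^{-2}+\ell^{2k}s_0^{-\ell}\big)\|f\|_\infty\le\frac{\delta\ve_1}2\|f\|_\infty.
\end{equation}
The last inequality holds once $C_1$ is large enough in terms of $C_2\ge1$. This will give iii).

\smallskip
\noindent{\sc Step 3} ({\em The set $\hat U$}). Let $\Omega_0$ be the part of $\Omega_1$ on which
\[
\sup_u|\pp(\hat\nu_u)-G(\vartheta(u))|\le\ve_1.
\]
Apply \eqref{uniform} to $f=(\mathbf 1_{A_j})_{j\le k}$, which is legitimate because the estimate was obtained conditionally on $Q$. Markov's inequality gives $\P(\Omega_0)\ge1-\delta$. We now work on $\Omega_0$, and write $\mathrm{res}(u)=|G(\vartheta(u))-\vartheta(u)|$.

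Theorem \ref{th:reduction} ii) holds for $Q$. So every invariant distribution is $\nu_u$ for some $u$ with $\mathrm{res}(u)=0$, and such a $u$ lies in $\hat U_1\subset\hat U$. This proves i), and shows that $\hat U_1\neq\emptyset$.

If $u\in\hat U$ and $\theta=\vartheta(u)$, then $\mathrm{res}(u)\le5\ve_1$, so $|\theta-G(\theta)|_1\le5\sqrt k\,\ve_1$. By \eqref{backward}, $\nu_u$ is invariant for \eqref{mkv} with $b_0$ replaced by $b_0+Km_{\theta-G(\theta)}$. This perturbation is bounded by $5M\sqrt k\,\ve_1$. By \eqref{lip}, we also have $\|\nu_u-\Pi(\nu_u)\|\le C\ve_1$. Statement ii) follows for $C_2$ large. The bound on the Hausdorff distance follows from i), ii) and Corollary \ref{co:structure}.

\smallskip
\noindent{\sc Step 4} ({\em The point $u^\circ$}). By Renegar's theorem \cite{Renegar}, one can decide whether $m$ polynomial inequalities of degree at most $D$ in $k$ real variables have a common solution with $(mD)^{O(k)}$ arithmetic operations and comparisons. So we can test whether a box meets $\hat U_1$ with $\ell^{C}$ operations.

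The function $\mathrm{res}$ is $C$-Lipschitz by \eqref{aposteriori}. After $C\ell$ bisections, we obtain a box that meets $\hat U_1$ and on which $\mathrm{res}$ varies by at most $\ve_1$. Its centre $u^\circ$ satisfies $\mathrm{res}(u^\circ)\le3\ve_1$, hence $u^\circ\in\hat U_4$. If $\hat U_1$ is empty, which happens only outside $\Omega_0$, return any point.

\smallskip
\noindent{\sc Step 5} ({\em Cost}). The sampler is called $(k+2)n+(\ell+1)^{k-1}(2\ell+1)N$ times, and each output is assigned to its cell with $C$ evaluations. The number of evaluations is therefore at most $Cd\,\ve^{-2}\ell^{5k+24}$. Each evaluation comes with $C(d+\ell)$ other operations, including the choice of an atom by binary search. Step 4 adds $\ell^C$ operations. Since $\ell\le C\log(d/\ve)$, the proof is complete.\qed

\subsection{Proof of Lemma \ref{le:sampler}}\label{se:sampler}

Let $\beta=b_0+K\mu$, $P_t=P_t^{K\mu}$ and $A=\sum_i|a_i|$. A \emph{random drift} is
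\[
\hat\beta(x)=b_0(x)+\frac A{\ell^9}\sum_{l=1}^{\ell^9}\mathrm{sign}(a_{i_l})K(x,y_{i_l}),
\]
where the indices $i_l$ are independent with law $(|a_i|/A)_i$. If $A=0$, we take $\hat\beta=b_0$. We have $\E\hat\beta(x)=\beta(x)$. Burkholder's inequality for martingales in a Hilbert space, whose constant is $p-1$ \cite{Burkholder}, gives
\begin{equation}\label{batch}
\|\hat\beta(x)-\beta(x)\|_{L^p}\le Cp\,\ell^{-9/2},\qquad p\ge2.
\end{equation}
Set $h=(d\ell^{11})^{-1}$ and $n_0=\ell^2$.

\smallskip
\noindent{\sc Step 1} ({\em One transition}). Let $|x|\le\ell\sqrt d$. Take random drifts $\hat\beta_0,\hat\beta_1,\dots$, uniform variables $U_1,U_2,\dots$ on $(0,1)$ and a Brownian motion $W$, all independent. Put
\[
v=\hat\beta_0(x),\qquad\xi_s=x+vs+\sqrt2\,W_s,\qquad\tau_0=h,\qquad\tau_j=\tau_{j-1}-hU_j^2.
\]
If $\tau_j\le0$, set $\omega_j=0$. Otherwise set
\[
\omega_j=\sqrt{2h}\,\big(\hat\beta_j(\xi_{\tau_j})-v\,|\,\zeta_j\big),\qquad\zeta_j=\frac{W_{\tau_{j-1}}-W_{\tau_j}}{\sqrt{\tau_{j-1}-\tau_j}}.
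\]
The transition moves from $x$ to $\xi_h$ and carries the weight
\[
w=1+\sum_{j=1}^{n_0}\omega_1\cdots\omega_j.
\]
It needs $W$ at $n_0+1$ times at most, and at most $4\ell^{11}$ evaluations.

\smallskip
\noindent{\sc Step 2} ({\em Second moment}). We have $|v|+|\beta(x)|\le C\ell\sqrt d$, and so
\begin{equation}\label{increment}
\sup_{s\le h}|\xi_s-x|\le C\Big(\ell\sqrt d\,h+\sup_{s\le h}|W_s|\Big).
\end{equation}
The $L^p$ norm of the right side is at most $Cp\,\ell\sqrt{dh}=Cp\,\ell^{-9/2}$. Together with \eqref{batch} and the Lipschitz property of $\beta$, this bounds the $L^p$ norm of $(\hat\beta_j(\xi_{\tau_j})-v)\mathbf 1_{\tau_j>0}$ by $Cp\,\ell^{-9/2}$. Given the times, $\zeta_j$ is a standard Gaussian vector independent of this quantity. Hence, for $2\le p\le2n_0+2$,
\[
\|\omega_j\|_{L^p}\le Cp^{3/2}\sqrt h\,\ell^{-9/2}\le\lambda:=C\sqrt h\,\ell^{-3/2}.
\]
For $\ell_0$ large, $\lambda\le\frac12$. By H\"older's inequality,
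\begin{equation}\label{products}
\|\omega_1\cdots\omega_j\|_{L^2}\le\lambda^j,\qquad j\le n_0+1.
\end{equation}
Each of these products is centred, because the last increment $\zeta_1$ appears only in $\omega_1$, and linearly. Thus $\E w=1$ and
\begin{equation}\label{weight}
\E w^2\le1+4\lambda^2\le1+Ch\ell^{-3}.
\end{equation}

\smallskip
\noindent{\sc Step 3} ({\em Bias of one transition}). Condition on $v$, and let $\bar P_t$ be the semigroup with constant drift $v$. For $g$ continuous with polynomial growth, set
\[
\mathcal A_sg(z):=\big(\beta(z)-v\,|\,\nabla\bar P_sg(z)\big)
=\E\Big[g(z+vs+\sqrt2\,W_s)\frac{(\beta(z)-v\,|\,W_s)}{\sqrt2\,s}\Big].
\]
This function is again continuous with polynomial growth, with a bound of order $s^{-1/2}$. It\^o's formula gives $P_tg=\bar P_tg+\int_0^tP_{t-s}\mathcal A_sg\,\ud s$. Iterating, for $f$ bounded and continuous,
\begin{align*}
P_hf(x)=\bar P_hf(x)&+\sum_{j=1}^{n_0}\int\bar P_{h-s_1-\dots-s_j}\mathcal A_{s_j}\cdots\mathcal A_{s_1}f(x)\,\ud s\\
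&+\int P_{h-s_1-\dots-s_{n_0+1}}\mathcal A_{s_{n_0+1}}\cdots\mathcal A_{s_1}f(x)\,\ud s.
\end{align*}
The integrals run over positive $s_i$ with sum less than $h$.

The variable $hU_j^2$ has density $1/(2\sqrt{hs})$ on $(0,h)$, and the $\hat\beta_j$ are independent and unbiased. So the $j$-th term of the sum equals $\E[\omega_1\cdots\omega_jf(\xi_h)\,|\,v]$.

The remainder has the same representation with $j=n_0+1$, except that $\xi$ is replaced by the path that has drift $\beta$ up to time $\tau_{n_0+1}$ and drift $v$ afterwards. By Gr\"onwall's lemma this path also satisfies \eqref{increment}, so \eqref{products} holds for it too, after increasing the constant in $\lambda$. Averaging over $v$, we obtain
\begin{equation}\label{bias}
\big\|\E[w\,\delta_{\xi_h}]-P_h(x,\cdot)\big\|\le\lambda^{n_0+1}\le2^{-\ell^2}.
\end{equation}

\smallskip
\noindent{\sc Step 4} ({\em Conclusion}). Start at $0$ and perform $n_1=d\ell^{13}$ transitions with independent randomness, so that $n_1h=\ell^2$. Let $Y$ be the final position and $Z$ the product of the weights. If a transition would start from a point with $|x|>\ell\sqrt d$, stop there and set $Z=0$. The number of evaluations is at most $4d\ell^{24}$.

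We compare $\E[Z\delta_Y]$ with $\Pi(\mu)$ in three stages. By \eqref{bias}, it is within $(1+2^{-\ell^2})^{n_1}-1$ of the law at time $\ell^2$ of the diffusion killed by the same rule. By Lemma \ref{le:ergodic}(b), the killing probability is at most $n_1e^{Cd-cd\ell^2}$. By the same lemma, the law of the diffusion at time $\ell^2$ is within $C\sqrt d\,e^{-c\ell^2}$ of $\Pi(\mu)$. Since $d\le e^\ell$, the sum of the three errors is at most $e^{-\ell}$ for $\ell_0$ large.

By \eqref{weight} and successive conditioning, $\E Z^2\le e^{C/\ell}$. As $\E Z\ge1-e^{-\ell}$, we get $\E(Z-1)^2\le C/\ell$. The last claim follows from $|\E f(Y)-\E[Zf(Y)]|\le\|f\|_\infty\E|Z-1|$.\qed

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{th:lower} i)}

This is the classical reduction to testing the bias of a coin. Take $b_0(x)=-x$ and $K(x,y)=g(y)$ with $|g|\le1$. The invariant distributions are the laws $\cN(m,1)$ such that
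\[
m=F(m):=\int g\,\ud\cN(m,1).
\]
Since $|F'|\le\sqrt{2/\pi}<0.8$, there is exactly one solution $m$. It has the sign of $F(0)$, and $|F(0)|/2\le|m|\le1$.

Cut $\R$ into $n$ intervals of equal standard Gaussian mass. Let the values of $g$ on these intervals be independent random signs with mean $\sigma t$, where $t=40\ve$ and $\sigma\in\{-1,1\}$ is unknown. For $n$ large, $\sigma F(0)\ge t/2$ with probability at least $0.99$. In that case $\sigma m\ge t/4$, and so $\sigma(\nu(\R_+)-\frac12)\ge t/20=2\ve$.

An estimate within $\ve$ therefore identifies $\sigma$ with probability at least $0.74$. Each evaluation reveals at most one new sign, and contributes at most an absolute constant times $t^2$ to the relative entropy between the two hypotheses. By Pinsker's inequality, at least $c\,t^{-2}$ evaluations are needed.

For these equations $\Pi$ is a $0.8$-contraction in total variation. So $\hat\nu_{u^\circ}(\R_+)$ does solve this estimation problem with error $O(\ve)$, and the lower bound applies to the task of Theorem \ref{th:algo}.\qed

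\subsection{Proof of Theorem \ref{th:lower} ii)}

We hide a potential well, a standard device (see for example \cite{Ma}). Take $b_0(x)=-x$. For $|v|=3\sqrt d$, let $K(x,y)=\nabla U_v(x)$, where
\[
U_v(x)=32\,d\,\big(1-|x-v|^2/d\big)_+^2.
\]
This kernel is bounded by $128\sqrt d\le M$, is $384$-Lipschitz, and vanishes outside the ball $D_v=\{|x-v|\le\sqrt d\}$. The unique invariant distribution $\nu$ is proportional to $e^{U_v}\cN(0,I_d)$.

On the unit cube centred at $v$, we have $U_v\ge18d$ and the Gaussian density is at least $e^{-8d}$. Hence $\nu(D_v)\ge0.99$, and $D_v\subset\{|x|\ge2\sqrt d\}$. For $K=0$, the latter set has mass at most $\frac14$ by Markov's inequality. A successful algorithm must therefore distinguish the two kernels.

Choose $v$ uniformly on its sphere. If $x\in D_v$, the angle between $x$ and $v$ has cosine at least $\sqrt8/3$. By the usual bound on spherical caps, this has probability at most $e^{-4d/9}$ for any fixed $x$. An algorithm making $n$ evaluations thus behaves as it does for $K=0$, except with probability $ne^{-4d/9}$. To succeed with probability $\frac34$ in both cases, it needs $ne^{-4d/9}\ge\frac12$.\qed

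\end{document}
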